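# The Doughnut Channel from a Single Minimization: A Short Proof for Per-Antenna Constant-Envelope MISO Transmission

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constant-envelope (CE) signals allow efficient power amplification, but leave the transmitter only the phases to control. Mohammed and Larsson proved that, in a single-user Multiple-Input Single-Output (MISO) channel, the noise-free signals reachable in this way fill a doughnut-shaped region. In this paper, we derive their theorem from one minimization. We treat the desired signal as one more phasor and minimize the modulus of the total. Turning one phasor and bending two then identifies every nonzero minimum. This argument i) gives the shape of the region and both of its radii at once, with no connecting path, induction, sorting or triangle construction, and ii) shows that every local minimum of the precoding error is global.

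**Index Terms.** MISO, constant envelope, per-antenna, doughnut channel, polygon inequality.

## I. Introduction

An antenna array driven by efficient non-linear amplifiers works best when each antenna radiates at a fixed amplitude. The received signal is then a sum of phasors whose lengths are set by the channel. Before any information rate can be computed, one needs to know which values this sum can take.

In [1, Theorem 1], Mohammed and Larsson show that these values fill an annulus, or "doughnut". They prove circular symmetry, locate the maximum modulus, join a minimizer to the maximizer by a path, and apply the intermediate value theorem. For general array sizes, they bound the inner radius by a separate sorting argument. In [2], Pan and Ma give its exact value (see also [3, Sec. II]).

The same question arises for planar robot arms, and is equivalent to the classical criterion for a polygon with given side lengths to exist. In [4, Sec. 8.6], O'Rourke treats it by building up from two links, and also by grouping the links around a median link. In [5, App. B], the author uses connectedness and then quotes the polygon criterion for the inner radius.

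Closest to our argument is the Morse theory of the end-to-end distance of a robot arm. In [6, Lemma 7], Farber and Schütz list its critical points and their indices, attributing the result to Walker and to Hausmann. For positive lengths, our Lemma 1 is a special case of that result. They also recover the polygon criterion from their computation of Betti numbers. The strategy of minimizing a modulus and then lowering any nonzero value goes back to the d'Alembert–Argand proof of the fundamental theorem of algebra. Regarding the target as an extra link is standard for linkages.

The contributions of this paper are: i) a four-sentence proof of Lemma 1 that needs no Hessian, ii) the observation that this lemma alone yields the doughnut theorem with both radii, and iii) two consequences, for precoding and for large arrays. The simplification concerns the complete characterization, radii included. Section IV states its limits. No result of [1]–[6] is used in our proofs.

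**Notation:** $j=\sqrt{-1}$, and $\operatorname{Im}(\cdot)$ is the imaginary part. We write $\|\mathbf h\|_1=\sum_i|h_i|$ and $\|\mathbf h\|_\infty=\max_i|h_i|$. Angles are taken modulo $2\pi$.

## II. System model

Let $N\ge1$ and let $\mathbf h=(h_1,\dots,h_N)^T\in\mathbb C^N$ be any channel vector; zero gains are allowed. With total power $P_T$, antenna $i$ sends $\sqrt{P_T/N}\,e^{j\theta_i}$. The receiver observes $y=\sqrt{P_T}\,u+w$, where $w$ is noise and $u$ belongs to

$$
\mathcal M(\mathbf h)\triangleq\Big\{\frac1{\sqrt N}\sum_{i=1}^N h_ie^{j\theta_i}\;:\;\theta_1,\dots,\theta_N\in[-\pi,\pi)\Big\}. \tag{1}
$$

As in [1], $m(\mathbf h)$ and $M(\mathbf h)$ denote the smallest and the largest modulus of a point of $\mathcal M(\mathbf h)$.

## III. Characterization of $\mathcal M(\mathbf h)$

We begin with a lemma on phasors of given lengths $a_0,\dots,a_N\ge0$. A *configuration* is a tuple $(v_0,\dots,v_N)$ of complex numbers with $|v_i|=a_i$, and $s=\sum_i v_i$ is its sum. Rotating all the $v_i$ by a common angle leaves $|s|$ unchanged.

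**Lemma 1.** *If a configuration locally minimizes $|s|$ and $s\ne0$, then for some $k$*

$$
|s|=a_k-\sum_{i\ne k}a_i. \tag{2}
$$

*Proof –* Rotate the configuration so that $s>0$. Turning one phasor $v_i$ to $v_ie^{jt}$ changes $|s|^2$ at the rate $-2s\operatorname{Im}(v_i)$ at $t=0$, so every $v_i$ is real. No two of them, say $v_k$ and $v_l$, can be positive, because bending them to

$$
\sqrt{a_k^2-\epsilon^2}+j\epsilon\qquad\text{and}\qquad\sqrt{a_l^2-\epsilon^2}-j\epsilon
$$

would give a smaller positive sum for all small $\epsilon>0$. Since $s>0$, exactly one $v_k$ is positive and the others equal $-a_i$, which is (2). ∎

We can now prove [1, Theorem 1], together with the values of the radii.

**Theorem 1.** *For every $\mathbf h\in\mathbb C^N$,*

$$
\mathcal M(\mathbf h)=\{z\in\mathbb C\;:\;m(\mathbf h)\le|z|\le M(\mathbf h)\}, \tag{3}
$$

*and*

$$
m(\mathbf h)=\frac{\max\{0,\;2\|\mathbf h\|_\infty-\|\mathbf h\|_1\}}{\sqrt N},\qquad M(\mathbf h)=\frac{\|\mathbf h\|_1}{\sqrt N}. \tag{4}
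$$

*Proof –* Put $a_0=|z|$ and $a_i=|h_i|/\sqrt N$ for $i\ge1$. Then $z\in\mathcal M(\mathbf h)$ if and only if some configuration has sum zero, since any configuration can be rotated to make $v_0=-z$. By the triangle inequality, a zero sum requires

$$
a_k\le\sum_{i\ne k}a_i,\qquad k=0,\dots,N. \tag{5}
$$

Conversely, if (5) holds, then a minimizer of $|s|$, which exists by compactness, has $s=0$ by Lemma 1. Written out, (5) is

$$
2\|\mathbf h\|_\infty-\|\mathbf h\|_1\;\le\;\sqrt N\,|z|\;\le\;\|\mathbf h\|_1,
$$

where the right inequality is the case $k=0$ and the left one collects the cases $k\ge1$. This proves (3) and (4). ∎

The three lemmas of [1] are now consequences. Circular symmetry is visible in (3), the outer radius is in (4), and $m(\mathbf h)\le\|\mathbf h\|_\infty/\sqrt N$ holds because $\|\mathbf h\|_1\ge\|\mathbf h\|_\infty$.

Formula (4) also shows that the hole closes completely for large arrays. In the Appendix we prove this for all i.i.d. gains with a finite mean modulus.

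### A. The precoder map

To deliver a symbol $u$, one of the precoders in [1] minimizes

$$
e^u(\Theta)\triangleq\Big|u-\frac1{\sqrt N}\sum_{i=1}^N h_ie^{j\theta_i}\Big|^2
$$

over $\Theta=(\theta_1,\dots,\theta_N)$. Since Lemma 1 needs only local minimality, it describes this problem as well.

**Corollary 1.** *For all $N$, $\mathbf h$ and $u$, every local minimizer of $e^u$ is a global minimizer. In particular, if $u\in\mathcal M(\mathbf h)$, every local minimizer has zero error.*

*Proof –* Given a local minimizer $\Theta$, set $v_0=-u$ and $v_i=h_ie^{j\theta_i}/\sqrt N$, so that $e^u(\Theta)=|s|^2$. A small common rotation carries any nearby configuration to one with $v_0=-u$, and the latter arises from phase angles near $\Theta$. Hence $(v_0,\dots,v_N)$ locally minimizes $|s|$ among all configurations. By Lemma 1, either $s=0$ or (2) holds. By the triangle inequality, the right side of (2) is a lower bound on $|s|$ for every configuration. In both cases the minimum is global. ∎

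In [1], descent methods are reported to end at points with appreciable error when $3<N\le10$. For $u\in\mathcal M(\mathbf h)$, Corollary 1 shows that such points cannot be true local minima.

A descent method may still stall. For example, take $N=2$, $h_1=h_2=2\sqrt2$ and $u=3$. At $\Theta=(0,0)$ the error is $1$, the gradient vanishes, and no change of a single angle helps. Bending the two phasors to $\theta_1=-\theta_2=\arccos(3/4)$ removes the error.

## IV. Comparison with earlier proofs

Table I lists what each argument needs beyond rotation invariance and the triangle inequality.

**Table I.** Ingredients of the proofs.

| Proof | Ingredients | Inner radius |
|---|---|---|
| Path [1] | a minimizer, a maximizer, a path between them, intermediate value theorem | bounded separately, by sorting and a parity split |
| Connectedness [5] | compactness, connectedness, two cases | from the quoted polygon criterion |
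| Linkage [4] | the two-link case, then induction or a grouping of the links | exact |
| Morse theory [6] | critical points, their indices, homology | exact, via the polygon criterion |
| This paper | a minimizer, one turn, one bend | exact |

The saving is that the shape of the region needs no proof of its own. The inner radius is a minimum of a modulus, and membership in $\mathcal M(\mathbf h)$ is the same minimization with one more phasor. No base case is needed, and zero gains, boundary points and $N=1$ need no separate treatment.

The claim of simplicity has two limits. First, if the radii are left unevaluated, the argument of [1] compresses to two sentences: a continuous modulus maps the compact connected torus onto a closed interval, and a common rotation supplies every phase. Our proof is not shorter than that, but that argument does not locate the hole. Second, the median-link construction in [4] is also short and gives the phases in closed form, which our proof does not.

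## V. Conclusions and future work

We obtained the doughnut theorem and its exact radii from a single fact: at a nonzero local minimum of the modulus of a phasor sum, one phasor opposes and outweighs all the others. The same fact rules out non-global local minima in single-user CE precoding. The capacity and array-gain analysis of [1] depends on the geometry only through the shape and the radii, so it can be based directly on Theorem 1. We have not studied the convergence rate of descent methods that use the bending step, or whether the argument extends to several users.

## Appendix: On $m(\mathbf h)$ as $N\to\infty$

**Theorem 2.** *Let $h_1,h_2,\dots$ be i.i.d. with $0<\mathbb E|h_1|<\infty$, and let $\mathbf h=(h_1,\dots,h_N)^T$. With probability one, $m(\mathbf h)=0$ for all sufficiently large $N$.*

*Proof –* Let $S_N=\sum_{i\le N}|h_i|$. By the strong law of large numbers, $S_N/N\to\mathbb E|h_1|>0$ almost surely. On that event, $|h_N|/N=(S_N-S_{N-1})/N\to0$. For each fixed $n$,

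$$
\frac{\|\mathbf h\|_\infty}{N}\le\frac{S_n}{N}+\sup_{i>n}\frac{|h_i|}{i}.
$$

Letting $N\to\infty$ and then $n\to\infty$ gives $\|\mathbf h\|_\infty/N\to0$. Hence $2\|\mathbf h\|_\infty<S_N=\|\mathbf h\|_1$ for all large $N$, and (4) gives $m(\mathbf h)=0$. ∎

In particular, $\operatorname{Prob}(m(\mathbf h)>0)\to0$. This contains [1, Theorem 2], which states that $\operatorname{Prob}\big(m(\mathbf h)\ge c\log N/\sqrt N\big)\to0$ for every $c>0$ under Rayleigh fading; see also [2] for that case. It also confirms, whenever $\mathbb E|h_1|<\infty$, the conjecture in [1] that $m(\mathbf h)\to0$ for i.i.d. gains with unbounded support.
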